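\documentclass[prl,onecolumn,letterpaper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\mm}{(\mu^+\mu^-)}
\newcommand{\BR}{\mathcal{BR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\zb}{\bar z}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Completing the $\mathcal{O}(\alpha)$ Prediction for True Muonium in $K_L\rightarrow\mm\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branching ratio $\BR(K_L\to\mm\gamma)$ is computed through $\mathcal{O}(\alpha)$ with the doubly virtual form factor kept inside the loop. Existing predictions omit the electron-loop correction to the atomic wave function and the local $K_L\mu^+\mu^-$ coupling that renormalizes two-photon exchange. The first is derived for every $nS$ level. The two-photon amplitude is written as a multiple of the $K_L\to\mu^+\mu^-$ amplitude plus an explicit finite remainder. The coefficient of $\alpha/\pi$ changes from $-0.439$ to $+1.17(19)$, and $\BR(K_L\to\mm\gamma)=6.64(9)\times10^{-13}$. For $\eta\to\mm\gamma$ it changes from $-0.35(6)$ to $+1.10(11)$. A relation to the Dalitz spectrum that needs no hadronic input is obtained to the same order.
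\end{abstract}

\maketitle

\textit{True muonium}, the $\mm$ bound state, would allow muon interactions to be studied in an atom without a nucleus. Its Bohr radius is comparable to the Compton wavelength of the electron, so its radiative corrections differ from those of positronium already at first order~\cite{JSIK}. It has not been observed.

Proposals to produce it use either collisions~\cite{BrodskyLebed,Schulthess} or the decays $P\to\mm\gamma$ of a pseudoscalar meson. Nemenov considered the $\eta$~\cite{Nemenov}, which is the source in the proposed LHCb search~\cite{CidVidal}, and Malenfant considered the $K_L$~\cite{Malenfant}. Vysotsky obtained the vertex correction and the vacuum polarization of the constituent flavor~\cite{Vysotsky}. The most complete predictions known to us are those of Ji and Lamm for the $K_L$~\cite{JL1} and for the $\eta$ and $\eta'$~\cite{JL2}. They added the remaining vacuum polarization in the annihilation photon, and the process $P\to\gamma^*\gamma^*\to\mm\gamma$ with the form factor taken outside the loop.

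Two effects of the same order are absent from those predictions. First, the Uehling potential changes the wave function at the origin. This is known for the $1S$ and $2S$ levels from work on the lifetime~\cite{JSIK,EirasSoto}, and an analogous charm-mass effect occurs in bottomonium~\cite{Beneke}, but production requires the sum over all levels. Second, the two-photon loop diverges for a constant form factor. In Dalitz decays it is renormalized by the counterterm of $P\to\ell^+\ell^-$~\cite{SLW,KKN}, and for unbound pairs it has been computed with full lepton mass dependence and with model form factors~\cite{HKN,HKLN}. For the $K_L$ the same local coupling receives a short-distance weak contribution.

In this letter, we include both effects and so complete the $\mathcal{O}(\alpha)$ correction. We also restore a factor of two in the hadronic vacuum polarization. The total correction changes sign. The ratio of true muonium to positronium production, proposed in Ref.~\cite{JL1} as a test of lepton universality, has a QED prefactor that moves by about a hundred times its quoted error.

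Let $m$ be the muon mass and $M$ the meson mass, with $z=4m^2/M^2$ and $\zb=1-z$. We set $M=1$ and neglect CP violation. The one-photon-irreducible form factor $f(k_1^2,k_2^2)$ is normalized to $f(0,0)=1$, and $f(z)\equiv f(z,0)$. Our result is
\begin{equation}
\label{eq:main}
\frac{\BR(P\to\mm\gamma)}{\BR(P\to\gamma\gamma)}
=\frac{\alpha^4\zeta(3)}{2}\,\zb^{\,3}\,|f(z)|^2\left[1+C\,\frac{\alpha}{\pi}\right],
\qquad C=C_{1\gamma}+C_\psi+C_{2\gamma},
\end{equation}
with
\begin{equation}
\label{eq:coeffs}
C_{1\gamma}=0.751(2),\qquad C_\psi=1.031(1),\qquad
C_{2\gamma}=2\,\re\frac{\cG-(z/\zb)\,\cA}{f(z)} .
\end{equation}
Here $\cA$ is the standard reduced amplitude of $P\to\mu^+\mu^-$, including its short-distance part, for which $\BR(P\to\mu^+\mu^-)/\BR(P\to\gamma\gamma)=2\sqrt{\zb}\,(\alpha m/\pi)^2|\cA|^2$. The remainder $\cG$, given in Eq.~(\ref{eq:G}), is ultraviolet finite even for constant $f$.

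To see that these terms are exhaustive, recall that up to relative order $\alpha^2$ the rate into an $n\,{}^3S_1$ level is $|\psi_n(0)|^2$ times a hard factor for producing two muons of equal momentum~\cite{CaswellLepage}. At one loop the hard amplitude contains the corrections to one-photon exchange, two-photon exchange, and the local $P\mu^+\mu^-$ coupling. In the last two cases the real photon must be emitted by the muons, since the atom is odd under charge conjugation. Corrections internal to the meson are part of $f$ and $\BR(P\to\gamma\gamma)$. In the wave function only the electron loop contributes at $\mathcal{O}(\alpha)$, and it does so because $\kappa=\alpha m/2m_e=0.7544$ is not small.

The corrections to one-photon exchange are the same as in the decay of the atom~\cite{Vysotsky,JSIK}:
\begin{equation}
\label{eq:C1}
C_{1\gamma}=-4-\frac{16}{9}+\left(\frac43\ln\frac{2m}{m_e}-\frac{10}{9}\right)-\frac{8m^2}{15m_\tau^2}
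+8m^2\!\int\! ds\,\frac{R_{\rm had}(s)}{3s\,(4m^2-s)} .
\end{equation}
The terms come from the vertex and from the muon, electron, tau and hadron loops. Each loop enters twice because the propagator is squared. The data-driven value $m^2\int ds\,R_{\rm had}/[3s(4m^2-s)]=-0.0489(3)$~\cite{LammHVP} makes the last term $-0.391(2)$, in agreement with the $-0.37(4)$ of Ref.~\cite{JSIK}. The sum is $0.751(2)$. The value $0.947$ used in Ref.~\cite{JL2} is what one finds if the hadronic loop is counted once.

We next compute $C_\psi$, using Bohr units in which the Coulomb potential is $-1/r$. Suppose a Yukawa perturbation $-h\,e^{-\omega r}/r$ multiplies $|\psi_n(0)|^2$ by $1+h\,u_n$. The Uehling potential is a superposition of such terms~\cite{JSIK}. It therefore multiplies $|\psi_n(0)|^2$ by $1+C_n\alpha/\pi$, where
\begin{equation}
\label{eq:Cn}
C_n=\int_0^{\pi/2}\! d\theta\,\frac{\cos^2\theta}{\sin\theta}\left(1-\frac{\cos^2\theta}{3}\right)u_n\Big|_{\omega=2/(\kappa\sin\theta)},
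\qquad C_\psi=\frac{1}{\zeta(3)}\sum_{n\ge1}\frac{C_n}{n^3}.
\end{equation}
At energy $-1/2\nu^2$, the Coulomb Green function with one point at the origin is
\begin{equation}
G(r)=\frac{1}{\pi\nu}\int_0^\infty\! dt\,e^{-r(1+2t)/\nu}\,(1+1/t)^\nu ,
\end{equation}
continued analytically from $\nu<1$. The first-order change at the origin is $\delta G(0)=h\int d^3r\,G^2e^{-\omega r}/r$. Integrating over $r$ and substituting $w=t/(1+t)$ gives
\begin{equation}
\label{eq:dG}
\delta G(0)=\frac h\pi\int_0^1\!\!\int_0^1\frac{dw\,dw'\,(ww')^{-\nu}}{[1-ww'+x(1-w)(1-w')]^2}
=\frac h\pi\sum_{n,l\ge1}\frac{y_{nl}(x)}{(n-\nu)(l-\nu)},
\end{equation}
where $x=\omega\nu/2$. The logarithmic divergence at $w=w'=1$ is independent of $\nu$ and does not affect the poles. The Taylor coefficients $y_{nl}=y_{ln}$ are generated by
\begin{equation}
g_n(w)=\sum_{l\ge1}y_{nl}\,w^{l-1}=\frac{n\,[x+(1-x)w]^{n-1}}{(1+x-xw)^{n+1}} .
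\end{equation}
Near a level, $G(0)\simeq Z_n/[\pi(\nu_n-\nu)]$ and $|\psi_n(0)|^2=Z_n/\pi\nu_n^3$, with $Z_n=1$ and $\nu_n=n$ at $h=0$. The double pole of Eq.~(\ref{eq:dG}) gives $\nu_n=n-h\,y_{nn}$. The single pole, including the dependence of $x$ on $\nu$, gives $Z_n$. With $x=n\omega/2$ from here on,
\begin{equation}
\label{eq:un}
u_n=\frac{3y_{nn}}{n}+\frac{Z_n-1}{h},\qquad
\frac{Z_n-1}{h}=2S_n-\frac xn\frac{dy_{nn}}{dx},\qquad
S_n=\sum_{l\ne n}\frac{y_{nl}}{l-n}.
\end{equation}

The sum $S_n$ is elementary. The rational function $w^{-n}g_n(w)$ vanishes at infinity, so subtracting its principal part at $w=0$ leaves its principal part at $\tau\equiv1+x-xw=0$. The integral of the latter over $0<w<1$ is the sum over $l>n$. Hence
\begin{equation}
\label{eq:Sn}
S_n=y_{nn}\ln(1+x)+n\sum_{j=0}^{n-1}c_j\,\frac{1-(1+x)^{j-n}}{n-j}-\sum_{l=1}^{n-1}\frac{y_{nl}}{n-l},
\end{equation}
where $c_j$ is the coefficient of $\tau^j$ in $[1-(1-x)\tau]^{n-1}(1+x-\tau)^{-n}$, and $y_{nn}=nc_n$ because the residues sum to zero. Equations~(\ref{eq:un}) and (\ref{eq:Sn}) determine $u_n$ for every $n$. For the lowest levels,
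\begin{equation}
u_n=\frac{Q_n+2nP_n\left[x/(1+x)+\ln(1+x)\right]}{(1+x)^{2n}},
\end{equation}
with
\begin{align}
P_1&=1, & Q_1&=3+2x,\nonumber\\
P_2&=1+2x^2, & Q_2&=3+4x+4x^3,\nonumber\\
P_3&=1+6x^2+3x^4, & Q_3&=3+6x+20x^3-12x^4+6x^5 .
\end{align}
At $\omega=0$ these give $u_n=3$, as required by $|\psi_n(0)|^2\propto\alpha^3$.

For the high levels we need the threshold limit. At zero energy $G=(\phi_{\rm irr}+2\pi i\phi_{\rm reg})/2\pi r$, with $\phi_{\rm reg}=\sqrt{r/2}\,J_1(\sqrt{8r})$ and $\phi_{\rm irr}=-\pi\sqrt{2r}\,Y_1(\sqrt{8r})$. The perturbation changes $\mathrm{Im}\,G(0)$ from $1$ to $1+hu_\infty$, where, with $q=4/\omega$,
\begin{equation}
\label{eq:uinf}
u_\infty=4\int_0^\infty\!\frac{dr}{r}\,e^{-\omega r}\phi_{\rm reg}\phi_{\rm irr}
=-\pi\int_0^\infty\! ds\,s\,e^{-s^2/2q}J_1(s)Y_1(s)=1-q\,e^{-q}K_1(q).
\end{equation}
The last step follows from Weber's integral $\int_0^\infty ds\,s\,e^{-s^2/2q}J_\mu^2(s)=qe^{-q}I_\mu(q)$, valid for $\mu>-1$. One applies it to $J_{-\mu}^2-J_\mu^2$ with $J_{-\mu}=J_\mu\cos\pi\mu-Y_\mu\sin\pi\mu$, divides by $1-\mu$, and lets $\mu\to1$. The constant comes from the small-$s$ end of the $Y_\mu^2$ term.

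For a short-range perturbation, the quantum defect $n-\nu_n$ and the normalization $Z_n$ are smooth functions of energy that join their continuum values at threshold~\cite{Seaton}. Thus $Z_n\to1+hu_\infty$ and $y_{nn}\to\frac q2e^{-q}I_1(q)$, with corrections of order $n^{-2}$. Quadrature of Eq.~(\ref{eq:Cn}) then gives
\begin{equation}
\label{eq:Cvals}
C_1=1.059,\quad C_2=0.916,\quad C_3=0.876,\quad
C_n=C_\infty+\frac{0.211}{n}+\mathcal{O}(n^{-2}),\quad C_\infty=0.802 .
\end{equation}
The first two agree with the values $\frac74\times0.605$ and $\frac74\times0.523$ of Ref.~\cite{JSIK}. The asymptotic form is already accurate to $0.004$ at $n=3$, and the levels $n\ge4$ carry $3.3\%$ of the weight. Using it for those levels, we obtain $C_\psi=1.031(1)$.

We now turn to two-photon exchange. The crossed amplitude, with gluons and a quarkonium form factor, was studied in Ref.~\cite{KKKS}. Each muon has momentum $p$, the real photon has $k$, and the virtual photons have $k_1=\ell$ and $k_2=P-\ell$, where $P=2p+k$. Define $D_i=k_i^2-2p\cdot k_i$ and $d=2p\cdot k=\zb/2$. The meson vertex is $iFf(k_1^2,k_2^2)E^{\mu\nu}$ with $E^{\mu\nu}=\epsilon^{\mu\nu\alpha\beta}k_{1\alpha}k_{2\beta}$, and we write $E(a,b)=E^{\mu\nu}a_\mu b_\nu$.

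The polarizations $\xi$ of the atom and $\varepsilon$ of the photon are transverse to $p$ and $k$. Parity allows only the structure $\Omega=\epsilon^{\mu\nu\alpha\beta}\xi_\mu\varepsilon_\nu p_\alpha k_\beta$, so we may take $\xi\cdot\varepsilon=0$. With the triplet projection $v\bar u\to\slashed\xi(\slashed p+m)$, the tree amplitude is $i\mathcal{M}_0=-2ieFf(z)\,\Omega/m$. The loop consists of a box and two equal triangles,
\begin{equation}
i\mathcal{M}_{2\gamma}=-e^3F\int\!\frac{d^4\ell}{(2\pi)^4}\frac{f(k_1^2,k_2^2)}{k_1^2k_2^2}\left[\frac{N_b}{D_1D_2}+\frac{2N_t}{D_1d}\right],
\end{equation}
where
\begin{align}
N_b&=E^{\mu\nu}\,\mathrm{Tr}\big[\slashed\xi(\slashed p+m)\gamma_\mu(\slashed p-\slashed\ell+m)\slashed\varepsilon(\slashed p+\slashed k-\slashed\ell+m)\gamma_\nu\big]\nonumber\\
&=8m\big[(\xi\cdot\ell)E(\varepsilon,k)-2(\varepsilon\cdot\ell)E(p,\xi)\big],\\
N_t&=-E^{\mu\nu}\,\mathrm{Tr}\big[\slashed\xi(\slashed p+m)\gamma_\mu(\slashed p-\slashed\ell+m)\gamma_\nu\slashed k\slashed\varepsilon\big]\nonumber\\
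&=8m\big[(k\cdot\ell)E(\varepsilon,\xi)-(\varepsilon\cdot\ell)E(k,\xi)+(\xi\cdot\ell)E(k,\varepsilon)\big].
\end{align}
In the meson rest frame, with $\mathbf k$ along the third axis, the azimuthal averages are $N_b\to16m\Omega\,\boldsymbol\ell_T^2$ and $N_t\to-16m\Omega\,(\boldsymbol\ell^2-\ell_0\ell_z)$. Writing $\int_\ell=\int d^4\ell/i\pi^2$, we find
\begin{equation}
\label{eq:H}
\frac{\mathcal{M}_{2\gamma}}{\mathcal{M}_0}=\frac\alpha\pi\frac{\cH}{f(z)},\qquad
\cH=\frac z2\,\cI-\frac z\zb\,\cT,\qquad
\cI=\int_\ell\frac{f\,\boldsymbol\ell_T^2}{k_1^2k_2^2D_1D_2},\qquad
\cT=2\int_\ell\frac{f\,(\boldsymbol\ell^2-\ell_0\ell_z)}{k_1^2k_2^2D_1}.
\end{equation}

The two-photon part of $\cA$ is $2\int_\ell f\,\boldsymbol\ell^2/(k_1^2k_2^2D_1)$, where $p$ is now the muon momentum in $P\to\mu^+\mu^-$~\cite{Messerli}. At large $\ell$ the integrands of $\cT$ and $\cA$ both average to $-\frac32f/\ell^4$, while $\cI$ converges. This region generates the local operator $\partial_\mu P\,\bar\mu\gamma^\mu\gamma_5\mu$. That operator therefore shifts $\cT$ and $\cA$ by equal amounts, whether it arises from hard photons or from $Z$ and $W$ exchange. It drops out of
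\begin{equation}
\label{eq:G}
\cG=\frac z2\,\cI-\frac z\zb\,(\cT-\cA),
\end{equation}
and $\cH=\cG-(z/\zb)\cA$ yields the $C_{2\gamma}$ of Eq.~(\ref{eq:coeffs}).

To evaluate $\cG$, we take
\begin{equation}
\label{eq:spec}
\frac{f(k_1^2,k_2^2)}{k_1^2k_2^2}=\sum_{ij}\frac{f_{ij}}{(k_1^2-s_i)(k_2^2-s_j)},\qquad f_{ij}=f_{ji},
\end{equation}
where the sum may be a double spectral integral. By linearity it suffices to treat one pair of poles $(s_1,s_2)$. Assign Feynman parameters $x_1,x_2,x_3$ to the two photons and the muon, with measure $dX=dx_2dx_3$ on the simplex. Both triangles have the denominator
\begin{equation}
\Delta=UV-\sigma x_2+s_1(1-x_3)-i0=(U-U_*)(V-V_*)+\Delta_*-i0,
\end{equation}
with $U=x_2+ax_3$, $V=x_2+\bar ax_3$, $a\bar a=m^2$ and $\sigma=1+s_1-s_2$. The stationary point is $U_*=(\sigma a-s_1)/(a-\bar a)$, $V_*=\sigma-U_*$, and $\Delta_*=s_1-U_*V_*$. One has $a=\frac12$ for $\cT$ and $a=\frac12(1+\sqrt{\zb})$ for $\cA$. Integration over $\ell$ gives
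\begin{equation}
\label{eq:feyn}
\cT=c_\Lambda+\int\! dX\left[3\ln\Delta-\frac{UW}{\Delta}\right],\qquad
\cA=c_\Lambda+\int\! dX\left[3\ln\Delta-\frac{W^2}{2\Delta}\right],
\end{equation}
where $W=U-V$ and $c_\Lambda$ is a common ultraviolet constant.

On the edges $x_i=0$ the denominator reduces to
\begin{gather}
\Delta_1=x^2m^2+(1-x)s_2-(1-a-\bar a)\,x(1-x),\qquad \Delta_2=x^2m^2+(1-x)s_1,\nonumber\\
\Delta_3=(1-x)s_1+xs_2-x(1-x).
\end{gather}
Let $b_i=\int_0^1dx\ln\Delta_i$ and $b_i'=\int_0^1dx\,(x-\frac12)\ln\Delta_i$. Since $\Delta$ is linear in $V$,
\begin{equation}
\label{eq:J}
\cJ\equiv\int\frac{dX}{\Delta}=\frac1{a-\bar a}\int_0^1\! dx\left[\frac{\ln\Delta_3}{x-U_*}-\frac{a\ln\Delta_2}{ax-U_*}-\frac{\bar a\ln\Delta_1}{1-\bar ax-U_*}\right].
\end{equation}
The remaining integrals reduce to $\cJ$ and edge terms by the divergence theorem and the identities
\begin{align}
2\ln\Delta&=2\Delta_*/\Delta-2+\partial_U[(U-U_*)\ln\Delta]+\partial_V[(V-V_*)\ln\Delta],\nonumber\\
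UW/\Delta&=(U_*W_*+\Delta_*)/\Delta-1+\partial_V[(U+W_*)\ln\Delta]-U_*\partial_U\ln\Delta,\nonumber\\
W^2/\Delta&=W_*^2/\Delta+(W+W_*)(\partial_V-\partial_U)\ln\Delta .
\end{align}
With $x_i^*$ the Feynman parameters of the stationary point, the results are
\begin{align}
\cL(s_1,s_2)&\equiv\int\! dX\ln\Delta=-\frac12+\Delta_*\cJ+\frac12\sum_ix_i^*b_i,\label{eq:L}\\
\cT&=c_\Lambda-1+(2s_1-\sigma U_*)\cJ+\frac32b_1+\frac{U_*}2(b_2-b_1)\nonumber\\
&\quad+\frac1\zb\left[\frac{2\sigma+3}4b_1+\frac{2\sigma+1}4b_2-(1+\sigma)b_3+\frac{b_2'-b_1'}2-2b_3'\right],\label{eq:T}\\
\cA&=c_\Lambda-1+\Big(2s_1-\frac{\sigma^2}2\Big)\cJ+\frac{5-2\sigma}4b_1+\frac{2\sigma+1}4b_2+\frac{b_1'+b_2'}2,\label{eq:A}
\end{align}
each evaluated at its own value of $a$. Equation~(\ref{eq:A}) is a form of the known $P\to\ell^+\ell^-$ kernel~\cite{Messerli}.

The four denominators of the box are linearly dependent, because $k_1^2+k_2^2-D_1-D_2=(1+z)/2$. Partial fractions turn it into four triangles, and a triangle with numerator $\boldsymbol\ell_T^2$ equals $\int dX\ln\Delta$ up to a common constant. Therefore
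\begin{equation}
\label{eq:I}
\cI=\frac{\cL_B(s_1)+\cL_B(s_2)-\cL(s_1,s_2)-\cL(s_2,s_1)}{(1+z)/2-s_1-s_2},
\end{equation}
with $a=\frac12$. Here $\cL_B(s)$ belongs to the triangle with one photon and two muons, whose denominator is $t^2m^2+(1-t)(s-wd)$ on $0\le w\le t\le1$. The argument that led to Eq.~(\ref{eq:L}) gives
\begin{equation}
\label{eq:LB}
\cL_B(s)=-\frac12+m^2\cJ_B+\frac{b_1}2+\frac{s-2m^2}{2d}(b_2-b_1),\qquad
\cJ_B=\frac1d\int_0^1\frac{dx}{1-x}\ln\frac{\Delta_2}{\Delta_1},
\end{equation}
where $\Delta_i$ and $b_i$ are taken at $s_1=s_2=s$. Equations~(\ref{eq:J})--(\ref{eq:LB}) determine $\cG$ for any form factor of the type~(\ref{eq:spec}), with no expansion in the masses.

The pointlike case $s_1=s_2=0$ has a short closed form. Put $\lambda=\ln(2\zb/z)-i\pi$ and $\rho=2\zb/(2-z)$. Then $b_2=\ln m^2-2$, $b_1=b_2+\rho\lambda$, $b_3=-2-i\pi$, $b_1'=\frac12(1-\rho)(1-\rho\lambda)$, $b_2'=\frac12$ and $b_3'=0$. Also $d\,\cJ_B=\Li(2/z-1+i0)-\pi^2/6$. Substitution in Eq.~(\ref{eq:H}) gives
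\begin{equation}
\label{eq:Hpt}
\cH_{\rm pt}=\frac z\zb\left\{\frac52-3\ln\frac m\mu-\chi(\mu)
+\frac{\cJ+z\,[\Li(2/z-1+i0)-\pi^2/6]}{1+z}-\frac{\zb^2\lambda}{(2-z)^2}+\frac{\zb}{2(2-z)}\right\}.
\end{equation}
The local coupling $\chi(\mu)$ follows the convention of Ref.~\cite{HHR}, in which $c_\Lambda=\chi(\mu)-3\ln\mu+1$. Integrating over $x_1/x_3$ at fixed $y=2x_2/x_3$, the scalar triangle is
\begin{align}
\cJ&=-2\int_0^\infty\frac{dy}{(y+1)(y+z)}\ln\frac{y(y+2)}{\zb y-z+i0}\nonumber\\
&=\frac2\zb\left[\frac{\ln^2z}2-\ln z\ln\zb+\frac{\pi^2}{12}+\Li\Big(1-\frac2z\Big)+\Li\Big(\frac1\zb-i0\Big)-\Li\Big(1+\frac1\zb-i0\Big)\right].
\end{align}

Equation~(\ref{eq:Hpt}) can be checked in two ways. As $z\to1$ the photon becomes soft, and Low's theorem requires $\zb\,\cH_{\rm pt}\to-\cA$. Both sides indeed tend to $\frac52-3\ln(m/\mu)-\chi(\mu)-2\ln2+i\pi$. Next, setting $\chi(m)=0$ gives $2\,\re\cH_{\rm pt}=-1.41$, $-1.29$ and $-0.62$ for the $K_L$, $\eta$ and $\eta'$. The corresponding numbers of Refs.~\cite{JL1,JL2} are $-0.439-0.947=-1.39$, $-1.30(6)$ and $-0.60(3)$. Numerically, then, those results amount to dropping the counterterm at the scale $\mu=m$. The Standard Model value for the $K_L$, which follows from the input below, is $\chi(m)\approx-2.8$.

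For numerical predictions we use the D'Ambrosio-Isidori-Portol\'es (DIP) form factor~\cite{DIP}. It has poles at $0$ and $s$ in Eq.~(\ref{eq:spec}), with weights $f_{00}=1$, $f_{s0}=\alpha_{DIP}$ and $f_{ss}=\beta_{DIP}$, so that
\begin{equation}
\cG=\cG_{00}+2\alpha_{DIP}\,\cG_{s0}+\beta_{DIP}\,\cG_{ss}.
\end{equation}
The entries, obtained by series expansion of the one-dimensional integrals above, are listed in Table~\ref{tab:1}. We impose the short-distance condition $1+2\alpha_{DIP}+\beta_{DIP}=0$~\cite{DIP}. Since $\beta_{DIP}$ is not fixed by the singly virtual data, we assign the whole of its contribution as a model uncertainty.

\begin{table}[h]
\caption{\label{tab:1}Real parts of the loop functions at $c_\Lambda=0$. The mixed entries are averaged over $(s,0)$ and $(0,s)$.}
\begin{center}
\begin{tabular}{l c c c c c}
\hline\hline
Meson&Poles&$\cI$&$\cT$&$\cA$&$\cG$\\
\hline
$K_L$&$(0,0)$&$-2.391$&$-3.415$&$-4.806$&$-0.522$\\
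$z=0.18034$&$(s,0)$&$0.761$&$-1.371$&$-1.256$&$0.094$\\
$s=2.4273$&$(s,s)$&$0.203$&$0.441$&$0.476$&$0.026$\\
\hline
$\eta$&$(0,0)$&$-2.538$&$-3.336$&$-4.792$&$-0.443$\\
$z=0.14877$&$(s,0)$&$0.984$&$-2.065$&$-1.940$&$0.095$\\
$s=1.7361$&$(s,s)$&$0.290$&$-0.131$&$-0.075$&$0.031$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

For the $K_L$ we take $s=M_\rho^2/M_K^2$, $\alpha_{DIP}=-1.69(8)$ and $\BR(K_L\to\gamma\gamma)=5.47(4)\times10^{-4}$~\cite{PDG}. Then $f(z)=1.136(6)$ and $\re\cG=-0.78(6)$, so the momentum dependence of the form factor increases $|\re\cG|$ by half. The total coefficient is
\begin{equation}
\label{eq:CK}
C_{K_L}=0.41(11)-0.387\,\re\cA .
\end{equation}
We use the Standard Model value $\re\cA=-1.96(39)$ from the dispersive analysis of Ref.~\cite{HHR}, of which $-1.80(6)$ is of short-distance origin. The sign of that part relative to the two-photon amplitude rests on theoretical arguments. The measured $K_L\to\mu^+\mu^-$ rate, analyzed at lowest order, gives $|\re\cA|\approx1.2$, and hence $C_{K_L}\approx0.9$ for the negative sign and $-0.05$ for the positive sign.

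For the $\eta$ we take a factorized pole, $\alpha_{DIP}=-1$, with the slope $1/s=0.576(12)$~\cite{Escribano} and $\BR(\eta\to\gamma\gamma)=39.36(18)\%$~\cite{PDG}. Table~\ref{tab:1} gives $\re\cA=-0.99$ in this model. We adopt $\re\cA=-1.3(3)$ to cover the range of doubly virtual behavior studied in Ref.~\cite{Masjuan}. The results for both mesons are given in Table~\ref{tab:2}. We have not computed the next order, and estimate its relative size as $\alpha^2\ln(1/\alpha)\approx3\times10^{-4}$.

\begin{table}[h]
\caption{\label{tab:2}The $\mathcal{O}(\alpha)$ coefficient and branching ratio from Eq.~(\ref{eq:main}), compared with the earlier coefficient.}
\begin{center}
\begin{tabular}{l c c c c c}
\hline\hline
Meson&$\re\cG$&$C_{2\gamma}$&$C$&$C$ of Refs.~\cite{JL1,JL2}&$\BR(P\to\mm\gamma)$\\
\hline
$K_L$&$-0.78(6)$&$-0.61(19)$&$1.17(19)$&$-0.439$&$6.64(9)\times10^{-13}$\\
$\eta$&$-0.60(3)$&$-0.69(11)$&$1.10(11)$&$-0.35(6)$&$4.96(3)\times10^{-10}$\\
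\hline\hline
\end{tabular}
\end{center}
\end{table}

At fixed input, the $K_L$ rate rises by $0.37\%$ and the $\eta$ rate by $0.34\%$. These shifts are smaller than the present errors from $f(z)$ and $\BR(P\to\gamma\gamma)$. The latter cancels in the ratio to positronium production. For positronium the wave-function correction is of higher order and the two-photon term is suppressed by $z_{Ps}=4m_e^2/M^2$, so Vysotsky's $C=-52/9$ stands~\cite{Vysotsky}. We find
\begin{equation}
R=\frac{\BR(K_L\to\mm\gamma)}{\BR(K_L\to(e^+e^-)\gamma)}
=\frac{\zb^{\,3}\,(1+C\frac\alpha\pi)}{(1-z_{Ps})^3(1-\frac{52}9\frac\alpha\pi)}\left|\frac{f(z)}{f(z_{Ps})}\right|^2
=0.5597(3)\left|\frac{f(z)}{f(z_{Ps})}\right|^2 ,
\end{equation}
in place of the prefactor $0.55767(2)$ of Ref.~\cite{JL1}. For the $\eta$ the prefactor is $0.6268(2)$ in place of $0.62469(8)$~\cite{JL2}. Our errors are larger because they include the uncertainty of $\cA$, the model dependence of $\cG$, and the estimate of higher orders.

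All hadronic input can be removed by normalizing instead to unbound muon pairs at threshold. The hard factor varies only at relative order $\alpha^2$ across the binding energy. It multiplies $\sum_n|\psi_n(0)|^2=\zeta(3)(1+C_\psi\alpha/\pi)/\pi$ for the atoms, and the spectral density $\mathrm{Im}\,G(0)/\pi=(1+C_\infty\alpha/\pi)/\pi$ at the edge of the continuum. Restoring the unit of energy $\alpha^2m/2$,
\begin{equation}
\label{eq:thr}
\frac{\BR(P\to\mm\gamma)}{d\BR(P\to\mu^+\mu^-\gamma)/dM_{\mu\mu}\big|_{M_{\mu\mu}\to2m}}
=\frac{\zeta(3)\,\alpha^2m}{2}\left[1+(C_\psi-C_\infty)\frac\alpha\pi\right]=3.383(1)~\text{keV}.
\end{equation}
The leading term expresses the familiar continuity between Coulomb levels and the continuum~\cite{Seaton,BrodskyLebed}. The correction, $C_\psi-C_\infty=0.229$, is the same for every meson and is independent of $f$, $\cA$ and the hadronic vacuum polarization.

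For experiments, the event yields and backgrounds estimated in Refs.~\cite{JL1,JL2,CidVidal} are essentially unchanged, and a first observation will not resolve these corrections. They become relevant when the decay is used to measure $f(z)$ or to test lepton universality below the percent level, which is more plausible for the $\eta$ than for the $K_L$. Use of Eq.~(\ref{eq:thr}) will require extrapolating the measured spectrum to threshold, since the region dominated by Coulomb attraction is only tens of keV wide. The model error in $\cG$ can be reduced by inserting the dispersive form factors of Refs.~\cite{HHR,Messerli} into Eq.~(\ref{eq:spec}).

\end{document}
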